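\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\map}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\def\CO{\mathcal{O}}
\def\CQ{\mathcal{Q}}
\def\CE{\mathcal{E}}
\def\CA{\mathcal{A}}
\def\CH{\mathcal{H}}
\def\CK{\mathcal{K}}
\def\CN{\mathcal{N}}
\def\CR{\mathcal{R}}
\def\CV{\mathcal{V}}
\def\dbar{\bar{\partial}}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The compactly supported Penrose transform\\
for fibres of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
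\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{Mathematics Subject Classification. Primary 32L25;
Secondary 53C28, 58J10.}

\begin{abstract}
For a double fibration $Z\leftarrow F\map X$ with $Z$ complex or CR,
Bailey and David computed the compactly supported cohomology of a
vector bundle on $Z$ by a spectral sequence on $X$. They assumed that
$F\map Z$ has contractible fibres and that the cohomology along the
fibres of $F\map X$ does not jump. We remove both assumptions. For
fibres of finite homological type and bounded jumps, the spectral
sequence comes from a continuous homotopy equivalence with a complex of
differential and integral operators between vector bundles on $X$.

We also determine exactly which classes can be reached by a transform
using differential operators alone. Such a transform can be made an
isomorphism if $F\map Z$ has a section and simply connected fibres,
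under similar finiteness conditions. Examples show that neither the
section nor the bound on the jumps can be omitted.
\end{abstract}

\section{Introduction}

Consider a family of compact complex submanifolds $C_x$, called cycles,
of a complex or CR manifold $Z$, indexed by the points of a real
manifold $X$. Let $F\subset Z\times X$ be the incidence manifold, and
let $d$ be the fibre dimension of $\eta:F\map Z$. For a holomorphic or
CR vector bundle $V\map Z$, Bailey and David \cite{BD} constructed a
spectral sequence
\begin{equation}\label{old}
 E_1^{p,q}=\Gamma_c(X,V_{p,q})\Longrightarrow H_c^{p+q-d}(Z,V).
\end{equation}
It rests on two hypotheses. The fibres of $\eta$ must be contractible,
and the cohomology groups on $C_x$ which define $V_{p,q}$ must have
dimension independent of $x$. The first already fails for compactified
Minkowski space, and the second excludes most bundles with jumping
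lines.

David \cite{D} extended \eqref{old} to currents under the same
hypotheses, and Eastwood and Wolf \cite{EW} studied its duality in the
holomorphic category, again for contractible fibres. If the fibres are
acyclic up to some degree, pull-back to $F$ is an isomorphism up to that
degree, by results of Buchdahl and Crainic; see \cite{Bu,Me}. The
adjunction formulas of D'Agnolo and Schapira \cite{DS} for holomorphic
correspondences allow arbitrary fibres, as do the individual steps of
\cite{BD}. The cohomology which they attach to compactly supported data
on $X$, however, is that of $V$ twisted by the homology of the fibres.
This need not contain the cohomology of $V$ itself (see
\S\ref{spheres}).

The main theorem of this paper computes $H_c^*(Z,V)$ itself, in all
degrees, with neither hypothesis. Let $J_j\map Z$ be the flat bundle of
reduced homology groups $\widetilde H_j(\eta^{-1}z;\C)$, and put
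\begin{equation}\label{L}
 L_0=\C,\qquad
 L_m=\bigoplus_{(j_1+1)+\dots+(j_r+1)=m}
      J_{j_1}\otimes\dots\otimes J_{j_r}\quad(m>0).
\end{equation}
Theorem~\ref{main} gives a canonical spectral sequence, whose first term
in total degree $k$ is
\begin{equation}\label{new}
 E_1^k=\bigoplus_{p+q-m-d=k}\Gamma_c\bigl(X,(V\otimes L_m)_{p,q}\bigr)
 \Longrightarrow H_c^k(Z,V).
\end{equation}
The sum is finite, and for contractible fibres only $m=0$ occurs. When
the cohomology on the cycles jumps, the $(V\otimes L_m)_{p,q}$ are
sheaves. If the $J_j$ have finite rank and the jumps are bounded, we
nevertheless obtain a single complex of sections of vector bundles on
$X$ which is homotopy equivalent to the $\dbar$-complex of $V$. Its
transpose gives the transform without support conditions, together with
the Serre duality pairing (Theorem~\ref{dual}). A spectral sequence
\eqref{new} exists even if $\eta$ is only a surjective submersion
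(Theorem~\ref{subm}).

The operators in our complex include integrals over the fibres of
$\eta$, and one would prefer differential operators only. We show that
this is impossible in general. For bounded jumps, a class is in the
range of some transform by differential operators if and only if it is a
fibre integral (Theorem~\ref{range}). For bundles of odd spheres this
makes the Euler class the exact obstruction (Proposition~\ref{euler}).
On the other hand, differential operators do suffice if $\eta$ has a
section and $J_0=J_1=0$ (Theorem~\ref{section}). For general fibres our
criterion concerns surjectivity; we do not give a necessary and
sufficient condition for bijectivity.

Several of the tools are borrowed. We use the homological perturbation
lemma in the form given by Crainic \cite{Cr}. It is known that the
homology of a fibre bundle carries a flat superconnection; see Igusa
\cite{I}. The resolution behind \eqref{L} is modelled on the bar
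resolution, and the proof of Theorem~\ref{section} on the killing of
homotopy groups. Lemma~\ref{tau} adapts Grothendieck's finite complex
for direct images \cite[\S5]{Mu} to a smooth non-compact base.

\section{Involutive structures and homotopy equivalences}

Manifolds are second countable and oriented, and $\CE^k$ denotes the
bundle, or the sheaf, of complex $k$-forms. An involutive structure
$\CA$ is given by a sub-bundle $\CA^{1,0}\subset\CE^1$ which generates a
differential ideal. The quotient by this ideal is
$\CA^{0,\bullet}=\wedge^\bullet(\CE^1/\CA^{1,0})$, with differential
$\dbar$. A compatible vector bundle is one with a flat
$\dbar$-connection. The resulting cohomology is written $H_\CA$, or
$H_{\CA,c}$ for compact supports. We use the Koszul sign rule and the
shift $C[r]^k=C^{k+r}$. For a vector bundle $E$ put
$E^\vee=E^*\otimes\Lambda^{\rm top}$.

\begin{definition}
A continuous linear map $A:\Gamma_c(Y,E)\map\Gamma_c(Y',E')$ is
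\underline{regular} if its transpose $A^t$ maps the smooth sections
$\Gamma(Y',E'^\vee)$ into $\Gamma(Y,E^\vee)$. A homotopy equivalence is
regular if it, a homotopy inverse and both homotopies are regular.
\end{definition}

Differential operators and fibre integrals are regular, as are sums and
composites of regular maps. By the closed graph theorem $A^t$ is
continuous on smooth sections, so $A$ extends to compactly supported
distributions. By Baire's theorem $A$ maps the sections supported in a
given compact set to sections supported in a fixed compact set. Hence
$A$, acting in the second variable on a product $U\times Y$, is again
regular. A vector space of at most countable dimension is $\Gamma_c$ of
a discrete manifold, and all linear maps between such spaces are
regular.

A complex is \emph{weighted} if each of its terms is a finite direct sum
of pieces labelled by integers, called weights.

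\begin{lemma}\label{hpl}
The following hold for weighted complexes, both for linear maps and for
regular maps.
\begin{enumerate}
\item[(a)] Let $f$ be a chain map, and suppose that neither $f$ nor the
differentials lower weights. If the weight-preserving part of $f$ is a
homotopy equivalence in each weight, for the weight-preserving parts of
the differentials, then $f$ is a homotopy equivalence.
\item[(b)] Let $i:(W,\partial)\map(C,\partial)$ be a homotopy
equivalence with inverse $\pi$, with $i\pi-1=\partial h+h\partial$, and
suppose that all maps and homotopies preserve weights. Let $\delta$
raise weights on $C$, with $(\partial+\delta)^2=0$. Put
$A=\sum_{l\ge0}\delta(h\delta)^l$ and
\[
 D=\partial+\pi Ai,\quad I=i+hAi,\quad \Pi=\pi+\pi Ah,\quad
 \tilde h=h+hAh.
\]
Then $D^2=0$, the map $I:(W,D)\map(C,\partial+\delta)$ is a homotopy
equivalence with inverse $\Pi$, and
$I\Pi-1=(\partial+\delta)\tilde h+\tilde h(\partial+\delta)$.
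\end{enumerate}
\end{lemma}

\begin{proof}
(a) In any additive category, a chain map is a homotopy equivalence if
and only if its cone is contractible. Let $D$ be the differential of the
cone, and let $k$ be a weight-preserving contraction for the
weight-preserving part of $D$. Then $u=Dk+kD$ commutes with $D$, and
$u-1$ raises weights. So $u$ is inverted by a geometric series which is
finite in each degree, and $ku^{-1}$ is a contraction for $D$.

(b) The identities are the Main Perturbation Lemma of \cite[\S2]{Cr}.
All sums are finite in each degree, and $I$ is a homotopy equivalence by
(a).
\end{proof}

\section{The Penrose transform}\label{pt}

Our setting is that of \cite[\S3]{BD}. We have fibre bundles
\[
 Z\xleftarrow{\ \eta\ }F\xrightarrow{\ \tau\ }X,
\]
where $Z$ carries a CR structure $\CQ$ of any codimension, possibly a
complex structure. The fibres $C_x$ of $\tau$ are compact complex
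manifolds, which $\eta$ embeds holomorphically in $Z$. Let $s$ be their
complex dimension, $d$ the fibre dimension of $\eta$, and
$n=\rank\CQ^{0,1}$.

On $F$ put $\CA^{1,0}=\eta^*\CQ^{1,0}$, and let $\CE^{0,q}$ be the
bundle of $(0,q)$-forms along the cycles. There is an exact sequence
\begin{equation}\label{B}
 0\map B^1\map\CA^{0,1}\map\CE^{0,1}\map0.
\end{equation}
Put $B^p=\wedge^pB^1$ and $b=\rank B^1=n+d-s$. For a $\CQ$-compatible
bundle $V$ write
\[
 \Omega_c(Z,V)=\Gamma_c(Z,\CQ^{0,\bullet}\otimes V),\qquad
 \Omega_c(F,V)=\Gamma_c(F,\CA^{0,\bullet}\otimes\eta^*V).
\]
Fibre integration respects the ideals generated by $\CQ^{1,0}$. It
therefore gives a chain map $\int_\eta:\Omega_c(F,V)\map\Omega_c(Z,V)$
of degree $-d$, linear over $\CR=\Gamma(Z,\CQ^{0,\bullet})$.

For a bundle $E\map F$ which is holomorphic along the cycles, let
$\tau_*^qE$ be the $q$-th cohomology sheaf of
$\tau_*(\CE^{0,\bullet}\otimes E)$. Set
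\[
 V_{p,q}=\tau_*^q(B^p\otimes\eta^*V).
\]
The map $\tau$ is proper, and $\Gamma_c$ is exact on sheaves of
$C^\infty_X$-modules. So filtering by the powers of $B^1$ gives, as in
\cite{BD}, a spectral sequence
\begin{equation}\label{onF}
 E_1^{p,q}=\Gamma_c(X,V_{p,q})\Longrightarrow
 H^{p+q}_{\CA,c}(F,\eta^*V).
\end{equation}

\begin{definition}
The bundle $V$ is \underline{bounded} if the functions
$x\mapsto\dim H^q(C_x,B^p\otimes\eta^*V)$ are bounded on $X$, and
\underline{uniform} if they are constant.
\end{definition}

The bundles considered in \cite{BD} are the uniform ones. By upper
semicontinuity, every bundle is bounded if $X$ is compact.

Let $\CH_j\map Z$ be the flat bundle with fibre
$H_c^{d-j}(\eta^{-1}z)\cong H_j(\eta^{-1}z;\C)$. Put
$\CH=\bigoplus\CH_j$, with $\CH_j$ in degree $-j$. Integration defines
$\epsilon:\CH\map\C$, whose kernel is $J=\bigoplus J_j$. These flat
bundles may have countably infinite rank. In that case a smooth section
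means one which is locally a finite combination of flat sections with
smooth coefficients. All other vector bundles have finite rank.

We need a lemma for each of the two fibrations. Let $(K_\eta,d_\eta)$ be
the complex of compactly supported forms on $F$ along the fibres of
$\eta$, with $(d-j)$-forms in degree $-j$.

\begin{lemma}\label{eta}
There are $C^\infty(Z)$-linear chain maps $i:\Gamma_c(Z,\CH)\map K_\eta$
and $\pi:K_\eta\map\Gamma_c(Z,\CH)$, and a $C^\infty(Z)$-linear homotopy
$h$, such that $\pi$ sends a closed form to its fibrewise class and
\[
 \pi i=1,\qquad i\pi-1=d_\eta h+hd_\eta,\qquad
 hi=0,\quad \pi h=0,\quad h^2=0.
\]
If $\CH$ has finite rank, these maps are regular.
\end{lemma}

\begin{proof}
Take a locally finite good cover of the typical fibre $Y$, and form the
compactly supported \v Cech--de Rham complex \cite[\S12]{BT}. It maps to
$\Gamma_c(Y,\CE^\bullet)$ by summation, and to the chain complex of the
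nerve by integration. The first map is a homotopy equivalence in each
form degree, by a partition of unity. The second is one in each \v Cech
degree, by the compactly supported Poincar\'e lemma \cite[\S4]{BT}.

The operators in these two arguments are regular. Indeed, the homotopy
in the second is built from
$f\mapsto\int_{-\infty}^t(f-\chi\int f)$, where $\chi$ is a bump
function of integral one, and the transpose of this is
$g\mapsto\int\chi(u)\int_t^ug\,du$. By Lemma~\ref{hpl}(a) both maps are
regular homotopy equivalences. A complex of vector spaces is homotopy
equivalent to its homology. Hence $\Gamma_c(Y,\CE^\bullet)$ is regularly
homotopy equivalent to $H_c^\bullet(Y)$.

Letting these operators act in the second variable, we obtain homotopy
inverse maps $i_a,\pi_a$ over each set $U_a$ of a trivialising cover of
$Z$, with $\pi_a$ taking closed forms to their classes. With a partition
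of unity put $i=\sum\chi_ai_a$ and $\pi=\sum\chi_a\pi_a$. Then
$\pi i=1$. Over $U_a$ we have $\pi_ai=\pi i_a=1$, so that
\[
 i\pi\simeq(i_a\pi_a)\,i\pi\,(i_a\pi_a)=i_a\pi_a\simeq1.
\]
These local homotopies are $C^\infty(Z)$-linear, and so patch by the
partition of unity to give $h$. To obtain the last three identities,
replace $h$ by $(1-i\pi)h(1-i\pi)$, and then the new $h$ by
$-hd_\eta h$.
\end{proof}

\begin{lemma}\label{tau}
Let $E\map F$ be holomorphic along the cycles, with $\dim H^q(C_x,E)$
bounded for all $q$. Then there are a complex $W^0\map\cdots\map W^s$ of
vector bundles and bundle maps on $X$, and a regular homotopy
equivalence
\[
 \Gamma_c(X,W^\bullet)\map\Gamma_c(F,\CE^{0,\bullet}\otimes E)
\]
in which all maps and homotopies are $C^\infty(X)$-linear. If the
dimensions are constant, one can take $W^q=\tau_*^qE$ with zero
differential.
\end{lemma}

\begin{proof}
Let $S_x$ be the Dolbeault complex of $E$ on $C_x$, and choose metrics.
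We shall enlarge $S_x$ by vector bundles on $X$, mapped smoothly into
it. The Laplacian $\Delta_x$ of such an enlarged complex is the
Dolbeault Laplacian, extended by zero, plus a finite rank operator with
smooth kernel. Locally in $x$ it is a smooth family of self-adjoint
Fredholm operators, on Sobolev spaces of every order.

The spectral projection for a small circle about $0$ is smooth in $x$
and has constant rank. This has two consequences. Exactness in a given
degree is an open condition on $x$. Moreover, where $\dim\Ker\Delta_x$
is constant in a given degree, the harmonic projection and the Green
operator $G_x$ in that degree are smooth in $x$. Being self-adjoint,
they define regular operators. The last assertion of the lemma now
follows from Hodge theory.

In general we use descending induction on $q$, starting at $q=s$.
Suppose that $W^{q+1}\map\cdots\map W^s$ and a chain map to $S$ have
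been found, such that the cone $N_x^k=S_x^k\oplus W_x^{k+1}$ is exact in
degrees greater than $q$ for every $x$. Let $\partial$ be its
differential. The projection onto the cocycles of $N_x^q$ is
$1-\partial^*G_x\partial$, which is smooth in $x$. Also
\[
 \dim H^q(N_x)\le\dim H^q(S_x)+\rank W^{q+1}\le\nu
\]
for some constant $\nu$.

Let $q>0$. Given $x_0$, choose $\nu$ cocycles spanning $H^q(N_{x_0})$,
and use the projection to extend them to smooth families of cocycles.
Adjoining $\C^\nu$ in degree $q-1$ gives a complex which is exact in
degree $q$ at $x_0$, hence nearby. So these families span $H^q(N_x)$ on
a neighbourhood of $x_0$.

By dimension theory, the resulting cover of $X$ has a locally finite
refinement consisting of $\dim X+1$ collections of pairwise disjoint
open sets. Multiply the local cocycles by a subordinate partition of
unity, and sum over each collection. This gives $(\dim X+1)\nu$ global
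families of cocycles which span $H^q(N_x)$ everywhere. Let $W^q$ be the
trivial bundle with these as a basis. Their components in $S^q$ and
$W^{q+1}$ extend the chain map and, up to sign, the differential. The
new cone is exact in degree $q$.

For $q=0$ we have $N^{-1}=0$. The cocycles in $N_x^0$ are then the range
of a smooth family of projections of finite rank, so they form a vector
bundle, which we take as $W^0$. The final cone is exact in every degree,
and $\partial^*G$ is a regular $C^\infty(X)$-linear contraction of it.
\end{proof}

\section{The compactly supported transform}

As in \cite{BD} there are three steps. The main change is in the first,
where we resolve $\Omega_c(Z,V)$ by complexes on $F$.

\paragraph{Step 1}
Let $M$ be $\Omega_c(F,\C)$ with its degrees lowered by $d$. A
complement to $\eta^*\CQ^{0,1}$ in $\CA^{0,1}$ identifies $M$ with
$\CR\otimes_{C^\infty(Z)}K_\eta$. Call the degree in $\CR$ the
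$\CQ$-degree. Then $\dbar=d_\eta+\delta$, where $d_\eta$ is $\CR$-linear
and $\delta$ raises the $\CQ$-degree. For $a\in\CR$ the graded
commutator $[\delta,a]$ is multiplication by $\dbar a$.

Extend the maps of Lemma~\ref{eta} $\CR$-linearly, and apply
Lemma~\ref{hpl}(b) with the $\CQ$-degree as weight. We obtain a
differential $\A$ on
$\widehat P=\Gamma_c(Z,\CQ^{0,\bullet}\otimes\CH)$ and a homotopy
equivalence $I:\widehat P\map M$. They have three properties.

\begin{enumerate}
\item \emph{The maps $I,\Pi,\tilde h$ are $\CR$-linear, and
$[\A,a]=\dbar a$.} Commute $a$ through the words in $\pi,h,i,\delta$
which define these maps. Every resulting term contains $hi$, $\pi h$ or
$h^2$, except for the term $\dbar a$ coming from $\pi\delta i$.

\item \emph{We have $\A=\A_1+\A_2+\cdots$, where $\A_1$ is the
$\dbar$-operator of the flat bundle $\CH$, and $\A_l$ for $l\ge2$ is
multiplication by a $(0,l)$-form taking $\CH_j$ to $\CH_{j+l-1}$.} Only
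the statement about $\A_1=\pi\delta_1i$ needs proof, where $\delta_1$ is
the part of $\delta$ of $\CQ$-degree one. All our operators are local
over $Z$. In a trivialisation $U\times Y$, a flat section $v$ of $\CH$
is represented by a closed form pulled back from $Y$. Its components of
$\CQ$-degree $0$ and $1$ satisfy $\delta_1\omega_0=-d_\eta\omega_1$, and
$iv=\omega_0+d_\eta h\omega_0$. Since $\delta_1$ anticommutes with
$d_\eta$ and $\pi d_\eta=0$, we get $\A_1v=0$.

\item \emph{We have $\int_\eta\tilde h=0$ and $\int_\eta I=\epsilon$.}
This holds because $h$ lowers the degree along the fibres, so that
$\int_\eta h=0$.
\end{enumerate}

In particular $\epsilon$ is a chain map. Its kernel
$P=\Gamma_c(Z,\CQ^{0,\bullet}\otimes J)$ is therefore a differential
graded $\CR$-module. With tensor products over $\CR$, put
\[
 P_r=\Omega_c(Z,V)\otimes P^{\otimes r},\qquad M_r=P_r\otimes M .
\]
By a partition of unity, the space underlying $M_r$ is
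$\Omega_c(F,V\otimes J^{\otimes r})$. Write $\partial_r$ for its tensor
product differential. For $r\ge1$ define a chain map
\[
 \beta:\ M_r\xrightarrow{\,1\otimes\int_\eta\,}P_r=P_{r-1}\otimes P
 \xrightarrow{\,1\otimes I\,}M_{r-1},
\]
and let $\beta=0$ on $M_0$. Since $\int_\eta I$ vanishes on $P$, we have
$\int_\eta\beta=0$ and $\beta^2=0$. So there is a total complex
\[
 \mathbf M=\bigoplus_{r\ge0}M_r[r],\qquad \D=(-1)^r\partial_r+\beta .
\]
The summand $M_r[r]$ lies in degrees at most $n-r$, so only finitely
many $r$ occur in each degree. Let $\Phi:\mathbf M\map\Omega_c(Z,V)$ be
the chain map equal to $\int_\eta$ on $M_0$ and to zero on the other
summands.

\begin{proposition}\label{res}
The map $\Phi$ is a homotopy equivalence. It is a regular one if $\CH$
has finite rank.
\end{proposition}

\begin{proof}
Form $\mathbf P=\bigoplus(P_r\otimes\widehat P)[r]$ in the same way,
using $\epsilon$ and the inclusion $P\subset\widehat P$ in place of
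$\int_\eta$ and $I$. By property 3, $1\otimes I:\mathbf P\map\mathbf M$
is a chain map. It is a homotopy equivalence for each $r$ separately,
since $\Pi$ and $\tilde h$ are $\CR$-linear and the identities of
Lemma~\ref{eta} give $\Pi I=1$. By Lemma~\ref{hpl}(a), with weight $-r$,
it is a homotopy equivalence.

It remains to treat
$\Phi(1\otimes I)=\epsilon:\mathbf P\map\Omega_c(Z,V)$. Take the
$\CQ$-degree as weight. The weight-preserving part of the cone is
obtained by tensoring $\CQ^{0,\bullet}\otimes V$ with
\[
 \cdots\map J^{\otimes2}\otimes\CH\map J\otimes\CH\map\CH\map\C\map0
\]
and taking compactly supported sections. This sequence is spliced from
the sequences
$0\map J^{\otimes(r+1)}\map J^{\otimes r}\otimes\CH\map J^{\otimes r}\map0$.
They are split by any smooth section of $\CH_0$ on which $\epsilon=1$.
So Lemma~\ref{hpl}(a) applies again.
\end{proof}

\paragraph{Step 2}
Let $L_{r,j}$ be the part of $J^{\otimes r}$ of degree $-j$, so that
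\eqref{L} reads $L_m=\bigoplus_{r+j=m}L_{r,j}$. A splitting of \eqref{B}
decomposes $\mathbf M$ into pieces
\[
 \Gamma_c\bigl(F,\CE^{0,q}\otimes B^p\otimes\eta^*(V\otimes L_{r,j})\bigr)
\]
of total degree $p+q-m-d$, where $m=r+j$. Give this piece the weight
\[
 w=p+(b+1)\bigl(j-(d+2)r\bigr).
\]
The resulting decreasing filtration is finite in each degree and does
not depend on the splitting. The differential $\D$ has three kinds of
terms.
\begin{itemize}
\item The operator $(-1)^m\dbar$ of $\Omega_c(F,V\otimes L_{r,j})$. It
does not lower $p$, and its part preserving $p$ is, up to sign, the
Dolbeault operator along the cycles.
\item Wedge products with the forms $\A_l$, $l\ge2$. These fix $r$,
raise $j$ and do not lower $p$.
\item The operator $\beta$. It lowers $r$ by one, $j$ by at most $d$,
and $p$ by at most $b$.
\end{itemize}
Terms of the last two kinds raise $w$ by at least $b+1$.

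\paragraph{Step 3}
The spectral sequence of this filtration therefore has the $E_1$ term
\eqref{new}. Up to signs, it agrees through the differential $d_b$ with
the direct sum of the sequences \eqref{onF} for the bundles
$V\otimes L_m$.

Suppose now that $\CH$ has finite rank and that each $V\otimes L_m$ is
bounded. Apply Lemma~\ref{tau} to each
$B^p\otimes\eta^*(V\otimes L_{r,j})$. Let $W$ be the direct sum of the
resulting complexes, with the degrees and weights of Step 2, and let
$W_r$ be the part with a given $r$. Apply Lemma~\ref{hpl}(b), taking as
perturbation the weight-raising part of $\D$. This gives a differential
$D$ on $\Gamma_c(X,W)$ and a regular homotopy equivalence with
$\mathbf M$. Let $T$ be its composite with $\Phi$.

Let $D_l$ be the sum of those words in the formula for $D$ which contain
$\beta$ exactly $l$ times. The operator $\beta$ is $C^\infty(Z)$-linear,
and all other factors are local over $X$. Thus
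\begin{equation}\label{supp}
 \supp D_lf\subset(\tau\eta^{-1}\eta\tau^{-1})^l(\supp f).
\end{equation}
For $\phi\in C^\infty(X)$, the commutator $[\dbar,\tau^*\phi]$ is wedge
product with a section of $B^1$. So each factor of a word in $D_0$ is
either $C^\infty(X)$-linear, or of first order over $C^\infty(X)$ and
raises $p$. No factor lowers $p$. Hence $D_0$ is a differential operator
of order at most $b$.

\begin{theorem}\label{main}
Let $Z\leftarrow F\map X$ be any double fibration as in \S\ref{pt}, and
let $V\map Z$ be any $\CQ$-compatible vector bundle.
\begin{enumerate}
\item[(i)] There is a canonical convergent spectral sequence
\[
 E_1^k=\bigoplus_{p+q-m-d=k}\Gamma_c\bigl(X,(V\otimes L_m)_{p,q}\bigr)
 \Longrightarrow H^k_{\CQ,c}(Z,V).
\]
Its differentials $d_1,\dots,d_b$ are, up to sign, those of \eqref{onF}
for the bundles $V\otimes L_m$.
\item[(ii)] Suppose that the fibres of $\eta$ have finite-dimensional
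homology and that each $V\otimes L_m$ is bounded. Then this is the
spectral sequence of a filtered complex $(\Gamma_c(X,W^\bullet),D)$,
where the $W^k$, $k\le n$, are vector bundles of finite rank, and there
is a regular homotopy equivalence
\[
 T:\Gamma_c(X,W^\bullet)\map\Omega_c(Z,V).
\]
We have $W=\bigoplus_{r\ge0}W_r$ and $D=\sum_{l\ge0}D_l$, where $D_l$
lowers $r$ by $l$ and satisfies \eqref{supp}, and $D_0$ is a
differential operator of order at most $b$. If each $V\otimes L_m$ is
uniform, then $W^k=\bigoplus_{p+q-m-d=k}(V\otimes L_m)_{p,q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
It remains to show that the spectral sequence does not depend on the
choices in Step 1. Mark a second set of choices by primes, and put
$g=\Pi'I$ and $\sigma=\tilde h'I$. These maps are $\CR$-linear, and
\[
 I'g-I=\dbar\sigma+\sigma\A,\qquad \textstyle\int_\eta\sigma=0,\qquad
 \epsilon g=\epsilon .
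\]
Since $\pi'i=1$, the map $g-1$ raises the $\CQ$-degree, and hence raises
$j$. Thus $g$ restricts to an isomorphism $P\map P'$. Its tensor powers
identify $\mathbf M'$ with the complex obtained from $\mathbf M$ by
using $I'g$ in place of $I$ in the definition of $\beta$.

Put $S=(-1)^r(1\otimes\sigma)(1\otimes\int_\eta)$ on $M_r$ for $r\ge1$,
and $S=0$ on $M_0$. Then $S^2=S\beta=\beta S=S\D S=0$. On $M_r$ with
$r\ge1$ we find
\[
 (1+S)\D(1-S)=\D+\bigl(1\otimes(I'g-I)\bigr)(1\otimes\textstyle\int_\eta).
\]
Like $\beta$, the operator $S$ raises weights. We have therefore found
an isomorphism $\mathbf M\map\mathbf M'$ of filtered complexes which is
the identity on the associated graded and commutes with $\Phi$.
\end{proof}

It follows that any group of orientation-preserving symmetries of the
double fibration and of $V$ acts on the spectral sequence.

If the fibres of $\eta$ are acyclic over $\C$, then $L_m=0$ for $m>0$.
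Part (i) then reduces to \eqref{old}, and for bounded $V$ part (ii)
gives a finite complex of differential operators. In general only the
terms with $m\le n+1$ are needed to compute the cohomology in degrees
$0,\dots,n$. If the cycles are simply connected, each $L_m$ is trivial
on them, so the boundedness or uniformity in (ii) need only be checked
for $V$.

\paragraph{Submersions}
If $X$ is replaced by an open subset, and $Z$ by the union of the
corresponding cycles, then $\eta$ usually ceases to be a fibre bundle.
We can still obtain \eqref{new}, using sheaves.

Let $\eta$ be a surjective submersion. Put
$\CH_j=\mathrm R^{d-j}\eta_!\C$, a sheaf with stalks
$H_j(\eta^{-1}z;\C)$, and define $J$, $L_{r,j}$ and $L_m$ as before.
Tensor products of sheaves are over $\C$ unless marked otherwise. For a
sheaf $G$ on $Z$, define $\Omega_c(F,V\otimes G)$ and
$(V\otimes G)_{p,q}$ by tensoring the relevant sheaves of forms on $F$
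with $\eta^{-1}G$. Let $\CV$ be the complex of sheaves of smooth
sections of $\CQ^{0,\bullet}\otimes V$. Each functor
$\Gamma_c(Z,\CV^a\otimes\,\cdot\,)$ is exact.

\begin{lemma}\label{wedge}
Wedge product gives a quasi-isomorphism
\[
 \Gamma_c(Z,\CV\otimes G\otimes\eta_!\CE_F^\bullet)\map
 \Omega_c(F,V\otimes G).
\]
\end{lemma}

\begin{proof}
By the projection formula \cite[\S2.5]{KS}, the left side is
$\Gamma_c(F,\eta^{-1}(\CV\otimes G)\otimes\CE_F^\bullet)$. Filter both
sides by $\CQ$-degree. In degree $a$ we obtain $\Gamma_c$ of a map from
the de Rham resolution of $\eta^{-1}(\CV^a\otimes G)$ to its resolution
by forms along the fibres of $\eta$. Both consist of
$C_F^\infty$-modules, so the map is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{subm}
If $\eta$ is only a surjective submersion, there is still a convergent
spectral sequence \eqref{new}, with $d_1,\dots,d_b$ as in
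Theorem~\ref{main}(i).
\end{theorem}

\begin{proof}
Let $\CK\subset\eta_!\CE_F^{\bullet+d}$ consist of all terms of negative
degree and the cocycles of degree zero. This inclusion is a
quasi-isomorphism. Fibre integration maps $\CK$ onto the constant sheaf
$\C_Z$, and its kernel $\CN$ has cohomology $J$. Splicing gives an exact
sequence
\[
 \cdots\map\CN^{\otimes2}\otimes\CK\map\CN\otimes\CK\map\CK\map\C_Z\map0.
\]
Hence the total complex
$\bigoplus_r\Gamma_c(Z,\CV\otimes\CN^{\otimes r}\otimes\CK)[r]$, in
which finitely many $r$ occur in each degree, computes $H_{\CQ,c}(Z,V)$.

Filter it first by $r$, and then by the canonical truncations of
$\CN^{\otimes r}$. The graded pieces are indexed by the pairs $(r,j)$
with $0\le j\le rd$. Number these by integers $u$, increasing in the
lexicographic order of $(-r,j)$. By the K\"unneth formula and
Lemma~\ref{wedge}, the piece $(r,j)$ is quasi-isomorphic to
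$\Omega_c(F,V\otimes L_{r,j})[r+j+d]$. Since these are complexes of
vector spaces, they are homotopy equivalent.

Split the filtration linearly and apply Lemma~\ref{hpl}(b). We obtain a
differential on $\bigoplus\Omega_c(F,V\otimes L_{r,j})[r+j+d]$, equal to
$\pm\dbar$ plus terms raising $u$, which computes $H_{\CQ,c}(Z,V)$. The
additional terms raise the weight $p+(2b+1)u$ by at least $b+1$.
Filtering by this weight gives the result.
\end{proof}

\section{The bilinear pairing}

From now on $\eta$ is again a fibre bundle. Let $\kappa_\CQ$ be the top
exterior power of $\CQ^{1,0}$. Then
\[
 (\CQ^{0,k}\otimes V)^\vee=\CQ^{0,n-k}\otimes V^*\otimes\kappa_\CQ ,
\]
and by Stokes' theorem the transpose of $\dbar$ is $\pm\dbar$. This
gives the Serre duality pairing studied in \cite[\S5]{BD}.

\begin{theorem}\label{dual}
Under the hypotheses of Theorem~\ref{main}(ii), the maps $T$ and $T^t$
induce isomorphisms of topological vector spaces
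\begin{gather*}
 \frac{\Ker D\cap\Gamma_c(X,W^k)}{\im D}\cong H^k_{\CQ,c}(Z,V),\\
 H_\CQ^{n-k}(Z,V^*\otimes\kappa_\CQ)\cong
 \frac{\Ker D^t\cap\Gamma(X,(W^k)^\vee)}{\im D^t}.
\end{gather*}
They carry the Serre duality pairing to
$([f],[g])\mapsto\int_X\langle f,g\rangle$. Both isomorphisms also hold
for distributional sections. If each $V\otimes L_m$ is uniform, there is
a spectral sequence
\[
 E_1^k=\bigoplus_{p+q+m=k}
 \Gamma\bigl(X,(V^*\otimes\kappa_\CQ\otimes L_m^*)_{p,q}\bigr)
 \Longrightarrow H^k_\CQ(Z,V^*\otimes\kappa_\CQ).
\]
\end{theorem}

\begin{proof}
The identities which make $T$ a regular homotopy equivalence can be
transposed, and they extend to distributions. Continuous homotopy
inverses induce inverse homeomorphisms of the cohomology spaces, whether
or not these are Hausdorff. The statement about the pairing is the
identity $\int_ZTf\wedge\alpha=\int_X\langle f,T^t\alpha\rangle$.

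Let $\kappa_\tau$ be the canonical bundle of the cycles. Taking
determinants gives
$\eta^*\kappa_\CQ\otimes B^b=\tau^*\Lambda_X^{\rm top}\otimes\kappa_\tau$.
For uniform $U$, Serre duality on the cycles therefore yields
$(U_{p,q})^\vee=(U^*\otimes\kappa_\CQ)_{b-p,s-q}$, as in \cite{BD,EW}.
Now filter the transposed complex by $-w$, and use $b+s=n+d$.
\end{proof}

\section{Transforms by differential operators}

\begin{definition}
A \underline{local transform} for $V$ consists of a complex
$(W^\bullet,D)$ of differential operators between vector bundles on $X$,
possibly of infinite length, and a chain map
$T:\Gamma_c(X,W^\bullet)\map\Omega_c(Z,V)$ such that
$\supp Tf\subset\eta\tau^{-1}(\supp f)$. Its \underline{range} is its
image in $H_{\CQ,c}(Z,V)$.
\end{definition}

Steps 2 and 3 provide local transforms as follows. Let $G_0=\C$, and let
$G_1,G_2,\dots$ be flat bundles of finite rank on $Z$ with each
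$V\otimes G_m$ bounded. Suppose that
\begin{equation}\label{tw}
 \bigoplus_{m\ge0}\Omega_c(F,V\otimes G_m)[m+d]
\end{equation}
carries a differential equal to $\pm\dbar$ plus wedge products, with
matrices of forms, which raise $m$. Use the weight $p+(b+1)m$ in Step 3.
As there is no operator $\beta$, we obtain a complex of differential
operators on $X$ and a homotopy equivalence with \eqref{tw} which is
local over $X$. Following it by the projection to $m=0$ and by
$\int_\eta$ gives a local transform.

The next theorem limits what any local transform can do, however it is
constructed.

\begin{theorem}\label{range}
The range of every local transform is contained in the image of
\[
 \textstyle\int_\eta:H^{\bullet+d}_{\CA,c}(F,\eta^*V)\map
 H^\bullet_{\CQ,c}(Z,V).
\]
If $V$ is bounded, some local transform has exactly this image as its
range. In particular, a bounded $V$ has a surjective local transform if
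and only if $\int_\eta$ is surjective on cohomology.
\end{theorem}

\begin{proof}
For the second assertion take $G_m=0$ for $m>0$ in \eqref{tw}. We prove
the first.

The map $(\eta,\tau):F\map Z\times X$ is a proper injective immersion.
Choose a metric on $X$, and let $N$ be the orthogonal complement of
$d\tau(\Ker d\eta)$ in the pull-back of the real tangent bundle of $X$.
The map $(y,v)\mapsto(\eta y,\exp_{\tau y}v)$ identifies a neighbourhood
of the zero section of $N$ with a neighbourhood $O$ of $F$ in
$Z\times X$. So there is a submersion $\varpi:O\map F$ which commutes
with the projections to $Z$.

Let $f\in\Gamma_c(X,W^k)$ satisfy $Df=0$. Since $\tau$ is proper, we can
cover $\supp f$ by finitely many geodesically convex open sets $U_a$
with
\[
 \eta\tau^{-1}(U_a)\times U_a\subset O .
\]
For a simplex $\sigma$ of the nerve, let $U_\sigma$ be the intersection
and $U^\sigma$ the union of the corresponding sets. The set $U^\sigma$
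has a good cover whose nerve is a simplex, so it is acyclic. By
Poincar\'e duality, the complex $\Gamma_c(U^\sigma,\CE^\bullet)$
augmented by integration is exact. By induction on $\dim\sigma$ we can
therefore choose forms $\theta_\sigma$ of degree $\dim X-\dim\sigma$,
compactly supported in $U^\sigma$, such that
\[
 \int_X\theta_a=1,\qquad d\theta_\sigma=\theta_{\partial\sigma}.
\]

Let $\Sigma$ be the chain complex of the nerve. Since $D$ is local,
$\bigoplus_\sigma\Gamma_c(U_\sigma,W)\otimes\sigma$ is a subcomplex of
$\Gamma_c(X,W)\otimes\Sigma$. By a partition of unity, its augmentation
to $\Gamma_c(\bigcup U_a,W)$ is a surjective quasi-isomorphism. So it
contains a cocycle $\sum f_\sigma\otimes\sigma$ with $\sum_af_a=f$. On
$Z\times X$ put
\[
 \omega=\sum_\sigma Tf_\sigma\wedge\theta_\sigma .
\]
This form is closed for the involutive structure pulled back from $Z$,
and $\int_X\omega=Tf$. Its support is compact and lies in
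$\bigcup_\sigma\eta\tau^{-1}(U_\sigma)\times U^\sigma$, which is
contained in $O$. Hence $\int_\varpi\omega$ is a cocycle in
$\Omega_c(F,V)$, and $\int_\eta\int_\varpi\omega=\int_X\omega=Tf$.
\end{proof}

\begin{theorem}\label{section}
Suppose that $\eta$ has a continuous section, and that its fibre $Y$ is
connected, with $H_1(Y;\C)=0$ and $\dim H_*(Y;\C)<\infty$. Then there
are flat bundles $G_0=\C,G_1,\dots$ of finite rank on $Z$ with the
following property. Whenever each $V\otimes G_m$ is bounded, $V$ has a
local transform which is an isomorphism on cohomology in every degree.
\end{theorem}

\begin{proof}
By a \emph{twisted complex} we mean a sheaf of differential graded
$\CE_F^\bullet$-modules of the form
\[
 K_t=\bigoplus_{m=0}^t\CE_F^\bullet\otimes\eta^{-1}G_m[m+d],
\]
where the $G_m$ are local systems of finite rank, and the differential
is the de Rham differential plus terms raising $m$. For two twisted
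complexes, the cohomology of the complex of $\CE_F^\bullet$-linear maps
between them gives their morphisms in the derived category of sheaves on
$F$. Indeed, the five lemma reduces this to the case of single summands,
where it is de Rham's theorem.

We also use Verdier duality \cite[\S\S3.1, 3.3]{KS}: the functor
$\mathrm R\eta_!$ has right adjoint $\eta^!=\eta^{-1}[d]$, and the
counit is fibre integration.

Let $\gamma$ be the section, so that
$\mathrm R\eta_!\gamma_*\C_Z=\C_Z$. We construct twisted complexes
$K_t$, each a quotient of the next, and morphisms
$\lambda_t:\gamma_*\C_Z\map K_t$ in the derived category, with two
properties.
\begin{enumerate}
\item[(a)] The morphism $\mathrm R\eta_!\lambda_t$ is a right inverse of
$\mathrm R\eta_!K_t\map\mathrm R\eta_!K_0\map\C_Z$. Thus
$\mathrm R\eta_!K_t=\C_Z\oplus\Theta_t$ for some $\Theta_t$.
\item[(b)] The cohomology sheaves of $\Theta_t$ are local systems of
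finite rank, and vanish in degrees greater than $-t-2$.
\end{enumerate}
For $K_0\simeq\eta^!\C_Z$, let $\lambda_0$ be adjoint to the identity.
Then (b) holds because $J_0=J_1=0$.

Given $K_t$, let $G_{t+1}$ be the cohomology sheaf of $\Theta_t$ in
degree $-t-2$. The composite
$\mathrm R\eta_!K_t\map\Theta_t\map G_{t+1}[t+2]$ has an adjoint
\[
 \phi:K_t\map\eta^!G_{t+1}[t+2].
\]
Represent $\phi$ by an $\CE_F^\bullet$-linear chain map, and let
$K_{t+1}=\mathrm{Cone}(\phi)[-1]$. This is a twisted complex of the
required form. By adjunction $\phi\lambda_t=0$, so $\lambda_t$ lifts to
a morphism $\lambda_{t+1}$, and (a) holds.

The target of $\mathrm R\eta_!\phi$ has cohomology
$\CH_j\otimes G_{t+1}$ in degree $-t-2-j$. Since $\CH_0=\C$, the map
from $\Theta_t$ to this target is an isomorphism on cohomology in degree
$-t-2$. Since $\CH_1=0$, it is surjective in degree $-t-3$. The long
exact sequence now gives (b) for $t+1$.

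Consider the complexes
\[
 \Gamma_c\bigl(F,(\CA^{0,\bullet}\otimes\eta^*V)
 \otimes_{\CE_F^\bullet}K_t\bigr).
\]
Filtering by $m$ and using Lemma~\ref{wedge}, we see that wedge product
maps $\Gamma_c(Z,\CV\otimes\eta_!K_t)$ quasi-isomorphically to the
$t$-th of them. By (a) and (b), projection to $m=0$ followed by
$\int_\eta$ is therefore an isomorphism onto $H^k_{\CQ,c}(Z,V)$ for
$k\ge n-t$. The summand with index $m$ lies in degrees at most $n-m$, so
the complexes stabilise in each degree as $t\map\infty$. Their limit has
the form \eqref{tw}, and the associated local transform is an
isomorphism in every degree.
\end{proof}

\section{Examples}

\subsection{Circle fibres and compactified Minkowski space}

Let the fibres of $\eta$ be circles. Suppose that $V$ is uniform and
that $V_{p,q}=0$ unless $p+q$ is $a$ or $a+1$. Put
$U^l=\bigoplus_{p+q=a+l}V_{p,q}$ for $l=0,1$.

\begin{proposition}
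There are a differential operator
$D_0:\Gamma_c(X,U^0)\map\Gamma_c(X,U^1)$ and a regular operator $D_1$ in
the opposite direction, satisfying \eqref{supp}, such that
\[
 \Ker D_0=\im D_1,\qquad \im D_0=\Ker D_1 .
\]
The group $H^k_{\CQ,c}(Z,V)$ vanishes for $k\ne a$, and
$H^a_{\CQ,c}(Z,V)\cong\coker D_0$ is Hausdorff.
\end{proposition}

\begin{proof}
Here $J=J_1$ is trivial of rank one, and its generator is represented by
the constant function $1$ on $F$. Hence $\A$ annihilates the generator,
and $\beta=\pm\eta^*\int_\eta$, with a sign depending only on the degree
of the form. Use the same metrics for every $r$ in Step 3. The complex
of Theorem~\ref{main} is then periodic,
\[
 \cdots\xrightarrow{D_0}\Gamma_c(X,U^1)\xrightarrow{D_1}
 \Gamma_c(X,U^0)\xrightarrow{D_0}\Gamma_c(X,U^1)\map0,
\]
with its last term in degree $a$. It is exact in negative degrees,
because it computes $H_{\CQ,c}(Z,V)$. By periodicity it is exact except
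at the last term. Finally $\im D_0=\Ker D_1$ is closed, and
Theorem~\ref{dual} applies.
\end{proof}

For instance, let $Z\subset\C P_3$ be the null hypersurface of a
Hermitian form of signature $(2,2)$. The lines in $Z$ are parametrised
by compactified Minkowski space $X\cong U(2)$, and the fibres of $\eta$
are its closed light rays. In \cite[\S6.2]{BD} one line is deleted from
$Z$, which makes the fibres contractible.

On each line $B^1\cong\CO(1)\oplus\CO(1)$. So for $V=\CO(-2)$ only the
line bundles $V_{0,1}$ and $V_{2,0}$ survive, and $D_0$ is the conformal
wave operator $\Box$. We obtain $H^1_\CQ(Z,\CO(-2))\cong\coker\Box$, and
$D_1$ maps this space bijectively onto $\Ker\Box$. By \eqref{supp},
$D_1$ propagates supports along light rays only, which is a form of
Huygens' principle.

\subsection{Sphere bundles}\label{spheres}

\begin{proposition}\label{euler}
Let $Z$ be compact, and let the fibres of $\eta$ be spheres of odd
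dimension $d\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $V$ has a local transform which is an isomorphism on
cohomology.
\item[(b)] The class $1\in H^0_\CQ(Z,\C)$ is in the range of a local
transform.
\item[(c)] The Euler class of $\eta$ maps to zero in
$H_\CQ^{d+1}(Z,\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be a global angular form, so that $\int_\eta\psi=1$ and
$d\psi=-\eta^*e$, where $e$ represents the Euler class \cite[\S11]{BT}.
We use the same letters for the images of these forms in the
$\dbar$-complexes. Clearly (a) implies (b).

Given (b), Theorem~\ref{range} provides a cocycle
$\rho\in\Omega_c^d(F,\C)$ with $\int_\eta\rho=1$. Then
\[
 e=\textstyle\int_\eta\eta^*e\wedge\rho=-\dbar\int_\eta\psi\wedge\rho ,
\]
which proves (c).

Given (c), write $e=\dbar\alpha$ and put $\rho=\psi+\eta^*\alpha$. This
is closed, and $\rho\wedge\rho=0$ since $d$ is odd. Let $t$ be a
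variable of degree $1-d$. Then
$\bigoplus_{r\ge0}t^r\,\Omega_c(F,V)$, with differential
$\dbar+t\rho\,\wedge$ and degrees lowered by $d$, has the form
\eqref{tw}. Filter it by $\CQ$-degree and then by $r$. The cohomology
along the fibres of $\eta$ is free on the classes $t^r$ and $t^r\rho$.
The next differential sends $t^r$ to $t^{r+1}\rho$, so only $\rho$
survives. Thus projection to $r=0$ followed by $\int_\eta$ is a
quasi-isomorphism. Since $X$ is compact, $V$ is bounded, and (a)
follows.
\end{proof}

To see that (c) can fail, let $Z_0=(\C/(\mathbb Z+i\mathbb Z))^4$, with
coordinates $z_l=x_l+iy_l$. Take smooth line bundles on $Z_0$ with Chern
classes $dx_1\wedge dx_2$ and $dx_3\wedge dx_4$, and let $X$ be the unit
sphere bundle of their sum. Put
\[
 Z=Z_0\times\C P_1,\qquad F=X\times\C P_1 .
\]
The image of the Euler class is
$\frac1{16}d\bar z_1\wedge\dots\wedge d\bar z_4$, which is non-zero in
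$H^4(Z,\CO)$. So no local transform reaches even the constant functions
on this projective manifold. The integral operators in
Theorem~\ref{main} and the section in Theorem~\ref{section} therefore
cannot be omitted.

\subsection{Jumping lines}

Let $Z=\C P_3$, and let $X$ be the Grassmannian of all lines. The fibres
of $\eta$ are copies of $\C P_2$, and the twistor fibration
$\C P_3\map S^4$ provides a section. Since $X$ is compact,
Theorem~\ref{section} computes the cohomology of every holomorphic
vector bundle on $\C P_3$ by differential operators on $X$, whatever its
jumping lines.

The restriction of such a bundle to the CR twistor space of
$\mathbb R^4$ in \cite[\S6.2]{BD} is bounded, by semicontinuity on
$U(2)$. So Theorem~\ref{main} computes its compactly supported
cohomology by a finite complex of differential operators on
$\mathbb R^4$.

\subsection{Unbounded jumps}

Finally we show that boundedness cannot be omitted from
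Theorem~\ref{main}(ii), from the second assertion of
Theorem~\ref{range}, or from Theorem~\ref{section}. Let
$Z=F=\C P_1\times\mathbb R$, with its Levi-flat CR structure, and let
$X=\mathbb R$.

For $k\ge2$, choose an operator $\dbar+\alpha_k$ on the trivial smooth
bundle of rank two over $\C P_1$ which defines $\CO(k)\oplus\CO(-k)$.
Let $\chi_k$ be a smooth function supported in $(k-\frac12,k+\frac12)$
and equal to $1$ on $I_k=(k-\frac14,k+\frac14)$. Then
$\dbar+\sum\chi_k\alpha_k$ defines a compatible bundle $V$ on $Z$.

\begin{proposition}
No local transform for $V$ is surjective onto $H^1_{\CQ,c}(Z,V)$.
\end{proposition}

\begin{proof}
Suppose that $T$ is such a transform. Take the class of $Tf$ on each
cycle over $I_k$. Since $\dim H^1(\C P_1,\CO(-k))=k-1$, this gives a
linear map
\[
 \Gamma_c(\mathbb R,W^1)\map C^\infty(I_k,\C^{k-1}).
\]
It does not increase supports, and its image contains all compactly
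supported functions. By Peetre's theorem \cite{P}, a linear map on
smooth sections which does not increase supports is locally a
differential operator. Let $l$ be its order near the point $k$.

At that point it maps $(N+l)$-jets onto $N$-jets for every $N$. Hence
\[
 (N+l+1)\rank W^1\ge(N+1)(k-1).
\]
Letting $N\map\infty$ gives $\rank W^1\ge k-1$ for every $k$, which is
impossible.
\end{proof}

\end{document}
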